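\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sg}{\sigma}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.} }
\newcommand{\step}[1]{\medskip\noindent{\bf #1.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{\bf Free energy and sharp relaxation conditions in the time elapsed neuron network model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the time elapsed model, the activity $N$ of a neuron network modulates the refractory period $\sg(N)$. Pakdaman, Perthame and Salort proved relaxation to the steady activity $\bar N$ when $0\le-\sg'\le m<1$ and $\sg<1-m\bar N$. They also conjectured that periodic solutions are always discontinuous.

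We find a free energy for the nonlinear equation and deduce that every solution with continuous activity converges to a steady state, whatever the strength of the connections. This proves the conjecture. We then allow jumps. All solutions relax exponentially fast when $m<\ln(1/\bar N)/(1-\bar N)$, with no bound on the refractory period. This includes the range $m\le1$, which is optimal uniformly in $\bar N$, and the logarithm is the correct order as $\bar N\to0$. For solutions in which excitable neurons never become refractory without firing, the sharp condition is $\sup x|\sg'(x)|<1$. An explicit periodic solution shows that this last condition does not suffice for all solutions.
\end{abstract}

\noindent{\bf Key-words} Neuron networks, desynchronization, Lyapunov functional, periodic solutions

\section{Introduction}

An assembly of excitatory neurons that receives no stimulus may fire at a constant overall rate, or it may fire in synchronous bursts. The time elapsed model \cite{PPS1} is one of the simplest population equations that produces both behaviors. A neuron is described by the time $s$ since its last spike, and the activity $N(t)$ of the network shortens the refractory period $\sg(N(t))$. One would like to know how sensitive $\sg$ must be before the asynchronous state stops attracting all solutions.

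Pakdaman, Perthame and Salort \cite{PPS2} gave a quantitative answer for the firing rate $\ind{s>\sg(N)}$. Their Theorem~2 states that $N(t)$ converges exponentially fast to the steady activity $\bar N$ when
\begin{equation}\label{old}
0\le-\sg'\le m<1\qquad\text{and}\qquad \sg\le\sg^+<1-m\bar N .
\end{equation}
The second inequality excludes long refractory periods, even for arbitrarily weak coupling. They also built periodic solutions for a threshold with $x|\sg'(x)|=1$ on an interval. All of these have jumps, and the paper ends with the conjecture that both the activity and the density of any periodic solution are discontinuous.

Much has been learned since; see the review \cite{CR}. Relaxation for weak or strong connectivity has been proved by spectral analysis \cite{MW,MQW}, by Doeblin's method \cite{CY} and by comparison for Volterra equations \cite{CCT1}. Inhomogeneous networks are treated in \cite{KPS}, linear stability in \cite{CCT2}, and criteria for continuity of the activity in \cite{STV}. Two global results are closest to ours. Torres, C\'aceres, Perthame and Salort \cite{TCPS} consider rates $\varphi(N)\ind{s>\sg}$ with a \emph{fixed} refractory period, and prove convergence when $x/\varphi(x)$ has positive derivative. Perthame, Rieutord and Salort \cite{PRS} treat \emph{inhibitory} networks by means of an $L^1$ contraction. Neither result covers an excitatory variable refractory period. For this case we know of no improvement of \eqref{old} and no proof of the conjecture, and the lack of a useful Lyapunov functional for the nonlinear model is pointed out in \cite{CCT1}.

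We prove three results for the rate of \cite{PPS2}.
\begin{itemize}
\item For \emph{every} Lipschitz function $\sg$, a solution with continuous activity converges to a steady state (Theorem~\ref{th1}). The conjecture follows. The proof rests on a free energy, which exists for all rates of the form $P(s-\sg(N))$.
\item \emph{All} solutions, continuous or not, relax exponentially fast under two inequalities that compare $\sg(x)$ with $\sg(\bar N)$ (Theorem~\ref{th2}). In particular, \eqref{old} may be replaced by
$$|\sg'|\le m<\frac{\ln(1/\bar N)}{1-\bar N}.$$
The right hand side is always larger than $1$ and tends to infinity for long refractory periods.
\item If excitable neurons remain excitable until they fire, then $\sup x|\sg'(x)|<1$ is enough (Theorem~\ref{th3}). The periodic solutions of \cite{PPS2} lie exactly on the border of this condition.
\end{itemize}

Several ingredients come from earlier work. For a frozen activity, our free energy is a relative entropy in the sense of \cite{MMP}; logarithmic functionals for another nonlinear age-structured model appear in \cite{MMW}. Passing to the limit on time translates is the scheme of \cite{TCPS,PRS}. Maximum principles on a sliding window are classical for delay equations solved by all constants, such as that of \cite{CoY}, and one is applied to $N$ in \cite{TCPS}; we apply one to a primitive of $N$. The integral equation \eqref{delay} and the way we verify periodic solutions are taken from \cite{PPS2}.

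Section~\ref{sec:model} presents the model and the notion of solution. Section~\ref{sec:cont} introduces the free energy and treats continuous activities. Section~\ref{sec:jump} gives the two relaxation conditions that allow jumps. In section~\ref{sec:per} we construct periodic solutions that show the limits of these conditions, and section~\ref{sec:concl} lists what remains open.

\section{The time elapsed model with a variable refractory period}\label{sec:model}

The density $n(s,t)$ of neurons whose last spike occurred at time $t-s$ satisfies
\begin{equation}\label{model}
\left\{\begin{array}{l}
\partial_t n+\partial_s n+p(s,N(t))\,n=0,\\[2mm]
N(t)=n(0,t)=\int_0^\infty p(s,N(t))\,n(s,t)\,ds,
\end{array}\right.
\end{equation}
with initial data such that $0\le n^0\le1$ and $\int_0^\infty n^0=1$. Throughout the paper,
\begin{equation}\label{rate}
p(s,x)=P(s-\sg(x)),\qquad 0<\sg^-\le\sg\le\sg^+,\qquad \sg\text{ is $m$-Lipschitz},
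\end{equation}
where $P$ is nondecreasing, $P=0$ on $(-\infty,0]$, $P>0$ on $(0,\infty)$ and $P(\infty)=1$. The model of \cite{PPS2} is the \emph{step rate} $P(y)=\ind{y>0}$. Excitatory networks have $\sg'\le0$, but we assume monotonicity of $\sg$ only where we say so.

We set
$$\Lambda(y)=\int_0^yP,\qquad S=e^{-\Lambda},\qquad f=PS,\qquad \mu=\int_0^\infty S\ge1 .$$
Thus $f$ is a probability density and $S$ decays exponentially. The steady states are
$$A_x(s)=x\,S(s-\sg(x)),\qquad\text{with}\quad x\big(\mu+\sg(x)\big)=1 .$$
We call such an $x$ a \emph{steady activity}. There is at least one, and all lie in $(0,1)$.

It is convenient to label neurons by the date $u=t-s$ of their last spike. Put
$$\theta(t)=\sg(N(t)),\qquad b(t)=t-\theta(t),\qquad \rho(u,t)=n(t-u,t),$$
and extend $N$ by $N(u)=n^0(-u)$ for $u<0$. The neurons that can fire at time $t$ are those with $u<b(t)$. Along characteristics, with $u_+=\max(u,0)$,
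\begin{equation}\label{char}
\rho(u,t)=N(u)\exp\Big(-\int_{u_+}^tP(b(\tau)-u)\,d\tau\Big),\qquad u<t .
\end{equation}
A \emph{solution} is a measurable function $N:[0,\infty)\to[0,1]$ such that, with $n$ given by \eqref{char},
\begin{equation}\label{G}
G(t,N(t))=0\quad\text{for all }t\ge0,\qquad\text{where}\quad G(t,x):=\int_0^\infty P(s-\sg(x))\,n(s,t)\,ds-x .
\end{equation}
The function $G(t,\cdot)$ may have several zeros. We impose no rule for choosing among them, so solutions may jump and need not be unique.

Every solution satisfies $0\le n\le1$ and $\int n\,ds=1$. Since $P$ is monotone, \eqref{char} gives
\begin{equation}\label{tail}
\rho(u,t)\le N(u)\,S(t-u_+-\sg^+).
\end{equation}
We will often use the identity $\int_\RR|P(y-a)-P(y-a')|\,dy=|a-a'|$. It yields
\begin{equation}\label{Glip}
|G(t,x)-G(t',x')|\le|t-t'|+(1+m)|x-x'| .
\end{equation}
For the time variable, write $G+x=\int P(t-\sg(x)-u)\rho(u,t)\,du$. When $t$ increases by $h$, the first factor increases by $h$ in $L^1$, and the second decreases by at most $h$ in $L^1$.

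\section{Dynamics of networks with continuous activity}\label{sec:cont}

\subsection{A free energy}

In this subsection we assume $\int s\,n^0(s)\,ds<\infty$. For a given solution we define
\begin{equation}\label{F}
\mathcal F(t,x)=\int_0^\infty n(s,t)\big[\ln n(s,t)+\Lambda(s-\sg(x))\big]ds+\int_0^xy\,\sg'(y)\,dy .
\end{equation}
By \eqref{tail}, the first moment of $n$ is bounded uniformly in time. Since $n|\ln n|\le sn+2e^{-s/2}$, the function $\mathcal F$ is bounded. The last term of \eqref{F} is chosen so that
\begin{equation}\label{Fx}
\partial_x\mathcal F(t,x)=-\sg'(x)\,G(t,x).
\end{equation}
Hence the boundary condition makes $N(t)$ a critical point of $\mathcal F(t,\cdot)$, and the motion of $N$ should not contribute to the variation of $\mathcal F(t,N(t))$. The following lemma justifies this without any differentiability of $N$.

\begin{lemma}\label{chain}
Let $\mathcal H(t,x)$ be Lipschitz in $x$, with $\partial_x\mathcal H=\pm\sg'(x)G(t,x)$. Suppose that $\mathcal H(t',x)-\mathcal H(t,x)=\int_t^{t'}d(\tau,x)\,d\tau$, where $d$ is bounded and Lipschitz in $x$, uniformly in $\tau$. If $N$ is continuous on $[t_1,t_2]$, then
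$$\mathcal H(t_2,N(t_2))-\mathcal H(t_1,N(t_1))=\int_{t_1}^{t_2}d(t,N(t))\,dt .$$
Across a jump of $N$, the quantity $\mathcal H(t,N(t))$ changes by at most $m(1+m)|N(t^+)-N(t^-)|^2$.
\end{lemma}

\pf{Lemma \ref{chain}}For $t_1\le t<t'\le t_2$ we have
$$\mathcal H(t',N(t'))-\mathcal H(t,N(t))=\int_t^{t'}d(\tau,N(t))\,d\tau\pm\int_{N(t)}^{N(t')}\sg'(y)\,G(t',y)\,dy .$$
Each $y$ in the last integral equals $N(\tau)$ for some $\tau\in[t,t']$. Then $G(\tau,y)=0$, so $|G(t',y)|\le t'-t$ by \eqref{Glip}. The right hand side is therefore
$$\int_t^{t'}d(\tau,N(\tau))\,d\tau+O\big((t'-t)\operatorname{osc}_{[t,t']}N\big).$$
We sum over a partition and let its mesh tend to zero. At a jump, \eqref{Glip} shows that $G(t,N(t^\pm))=0$, and then that $|G(t,y)|\le(1+m)|N(t^+)-N(t^-)|$ between these two values. \qed

\begin{prop}\label{energy}
On any interval $[t_1,t_2]$ where $N$ is continuous,
$$\mathcal F(t_2,N(t_2))-\mathcal F(t_1,N(t_1))=-\int_{t_1}^{t_2}D\,dt,\qquad D(t):=\int_0^\infty p\,n\,\ln\frac{n}{N(t)S(s-\theta(t))}\,ds,$$
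where $p=p(s,N(t))$. Moreover, at all times,
\begin{equation}\label{eps}
D(t)\ge\tfrac12\varepsilon(t)^2,\qquad \varepsilon(t):=\int_0^\infty p\,\big|n-N(t)S(s-\theta(t))\big|\,ds .
\end{equation}
\end{prop}

\pf{Proposition \ref{energy}}We write \eqref{F} in the variable $u$ and use $\partial_t\rho=-p\rho$ and $\rho(t,t)=N(t)$. For fixed $x$, the time derivative of $\mathcal F$ is
$$d(t,x)=N\ln N-\int_0^\infty p\,n\,(1+\ln n)\,ds+\int_0^\infty\big[P(s-\sg(x))-p\,\Lambda(s-\sg(x))\big]n\,ds .$$
This function is bounded and $2m$-Lipschitz in $x$. Since $\int pn\,ds=N$, we find $d(t,N(t))=-D(t)$, and Lemma~\ref{chain} applies by \eqref{Fx}. The two densities $pn$ and $Nf(s-\theta)$ have the same mass $N\le1$, so \eqref{eps} is Pinsker's inequality. When $N(t)=0$, both $D(t)$ and $\varepsilon(t)$ vanish. \qed

\subsection{Long time behavior without a smallness condition}

\begin{thm}\label{th1}
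Assume \eqref{rate} and $\int s\,n^0<\infty$. Consider a solution whose activity, for $t\ge t_0$, is continuous, or more generally piecewise continuous with
$$\sum_{t>t_0}|N(t^+)-N(t^-)|^2<\infty .$$
(i) Every sequence $t_k\to\infty$ has a subsequence along which, for some steady activity $x$,
$$N(t_k+\cdot)\to x\ \text{ in }L^1_{loc}(\RR),\qquad n(\cdot,t_k+t)\to A_x\ \text{ in }L^1(0,\infty),\text{ locally uniformly in }t .$$
(ii) If $P$ is the step rate, or if the set of steady activities contains no interval, then $x$ does not depend on the sequence. In particular $n(\cdot,t)\to A_x$ in $L^1$ as $t\to\infty$.

\noindent For the step rate, the moment assumption is not needed.
\end{thm}

\pf{Theorem \ref{th1}}For the step rate, neurons with $s>\sg^+$ fire at rate $1$ whatever the activity. Replacing $n^0$ on $(\sg^+,\infty)$ by a multiple of $e^{-s}$ with the same mass leaves $G$ and $N$ unchanged, and changes $n(\cdot,t)$ by at most $2e^{-t}$ in $L^1$. So we may assume a finite moment in all cases. We also take $N$ right-continuous for $t\ge t_0$. Since $\mathcal F$ is bounded, Proposition~\ref{energy} and the jump estimate of Lemma~\ref{chain} give
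\begin{equation}\label{epsint}
\int_{t_0}^\infty\varepsilon(t)^2\,dt<\infty .
\end{equation}

\step{First step: compactness of the activity}Every neuron eventually fires, so for $u>0$
$$N(u)=\int_u^\infty P(b(t)-u)\,\rho(u,t)\,dt .$$
We compare this with $\tilde N(u):=\int_u^\infty N(t)f(b(t)-u)\,dt$. Both integrands are at most $S(t-u-\sg^+)$. Hence, for fixed $\ell$, for $L>1$ and for $0<h<1$,
\begin{align*}
\int_T^{T+\ell}|N-\tilde N|\,du&\le\int_T^{T+\ell+L}\varepsilon(t)\,dt+r(L),\\
\int_T^{T+\ell}|\tilde N(u+h)-\tilde N(u)|\,du&\le(\ell+L)\,\|f(\cdot-h)-f\|_{L^1}+r(L),
\end{align*}
where $r(L)$ does not depend on $T$ or $h$ and tends to $0$ as $L\to\infty$. By \eqref{epsint} and the Kolmogorov--Riesz theorem, a subsequence of $N(t_k+\cdot)$ converges in $L^1_{loc}(\RR)$ to some $N_\infty$.

Define $\theta_\infty$, $b_\infty$ and $\rho_\infty$ from $N_\infty$ as in section~\ref{sec:model}, with $u$ in place of $u_+$ in \eqref{char}. The translates of $\theta$ converge in $L^1_{loc}$. Together with \eqref{tail}, this shows that $\rho(t_k+\cdot,t_k+t)\to\rho_\infty(\cdot,t)$ in $L^1$, locally uniformly in $t$. Thus $\rho_\infty(\cdot,t)$ has mass one, and \eqref{epsint} gives
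\begin{equation}\label{eqcase}
\rho_\infty(u,t)=N_\infty(t)\,S(b_\infty(t)-u)\qquad\text{for a.e. }(u,t)\text{ with }u<b_\infty(t).
\end{equation}

\step{Second step: the limit is a steady state}In this step we drop the index $\infty$. Let $\mathcal T$ be the set of full measure formed by the times $t$ for which \eqref{eqcase} holds for a.e.\ $u<b(t)$. We have $N>0$ on $\mathcal T$. Otherwise $N$ would vanish a.e.\ before some time $b(t)$, and the mass at that time would be zero.

Set $\Gamma(y)=\int_0^y(1-P)$. For $t_1<t_2$ in $\mathcal T$ and a.e.\ $u<\min(b(t_1),b(t_2))$, we compute $\ln\rho(u,t_2)-\ln\rho(u,t_1)$ from both \eqref{char} and \eqref{eqcase}, and obtain
$$\big[\ln N+\theta\big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\big(1-P(b(\tau)-u)\big)d\tau-\big[\Gamma(b(\cdot)-u)\big]_{t_1}^{t_2}.$$
The right hand side tends to $0$ as $u\to-\infty$. Therefore $N=Ce^{-\theta}$ on $\mathcal T$ for a constant $C>0$, and
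\begin{equation}\label{star}
\Gamma(b(t_2)-u)-\Gamma(b(t_1)-u)=\int_{t_1}^{t_2}\big(1-P(b(\tau)-u)\big)d\tau .
\end{equation}
One side of \eqref{star} is continuous in $u$ and the other is monotone, so it holds for every $u<\min(b(t_1),b(t_2))$. We claim that $\theta$ is a.e.\ constant.

Suppose first that $P$ is not the step rate. Then $\Gamma$ is concave and positive on $(0,\infty)$. Letting $u$ increase to $\min(b(t_1),b(t_2))$ gives $\Gamma(|b(t_2)-b(t_1)|)\le t_2-t_1$, so $b$ agrees on $\mathcal T$ with a Lipschitz function. At a point $t$ where this function is differentiable, choose $u<b(t)$ such that $P$ is continuous and less than $1$ at $b(t)-u$. Differentiating \eqref{star} gives $b'(t)=1$, so $\theta$ is constant.

Suppose now that $P$ is the step rate. The left hand side of \eqref{star} vanishes. Taking $t_2$ large, we find $b(\tau)\ge b(t_1)$ for a.e.\ $\tau>t_1$. So, after a change on a null set, $b$ is nondecreasing. Let $a(u)=\inf\{t:b(t)>u\}$. For large $t$, \eqref{char} reads $\rho(u,t)=N(u)e^{a(u)-t}$ and \eqref{eqcase} reads $\rho(u,t)=Ce^{u-t}$. Hence $a(u)=u+\theta(u)$ a.e. Both $t-\theta(t)$ and $t+\theta(t)$ thus agree a.e.\ with nondecreasing functions, and we may take $\theta$ to be $1$-Lipschitz. Then $a(u)=u+\theta(u)$ and $b(a(u))=u$ for all $u$, which means $\theta\circ a=\theta$. The iterates of $a$ are therefore $a^k(u)=u+k\theta(u)$. They are nondecreasing for every $k$, so $\theta$ is nondecreasing. Since $\theta(a^k(u))=\theta(u)$ and $a^k(u)\to\infty$, the function $\theta$ is constant.

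In both cases $N=Ce^{-\theta}$ is a constant $x$, and $\rho(t-s,t)=A_x(s)$ has mass one. This proves (i).

\step{Third step: the limit is unique}The function $M(t)=\int_t^{t+1}N$ is continuous, so its limit points form an interval $\Omega$. By (i), $\Omega$ consists of steady activities. It remains to show that, for the step rate, $\Omega$ is a single point.

Suppose not. On $\Omega$ we have $\sg(x)=1/x-1$. Choose $y_1<y_2$ in the interior of $\Omega$, and times $t_k<t_k'$ tending to infinity such that $M(t_k)=y_1$, $M(t_k')=y_2$ and $y_1\le M\le y_2$ on $[t_k,t_k']$. We claim that
\begin{equation}\label{unif}
\sup_{[t_k,t_k']}|N-M|\to0 .
\end{equation}
Otherwise, along a subsequence, there are $\tau_k\in[t_k,t_k']$ and $\eta>0$ with $M(\tau_k)\to x\in[y_1,y_2]$ and $|N(\tau_k)-x|>\eta$. The function $\bar G(y)=\int_{\sg(y)}^\infty A_x-y$ has $\bar G'(x)=1/x-1>0$. After decreasing $\eta$, it has no zero with $0<|y-x|\le\eta$. By (i), $N(\tau_k+\cdot)\to x$ in $L^1(0,1)$, and the jumps of $N$ tend to zero. So $N$ takes on $[\tau_k,\tau_k+1]$ a value whose distance to $x$ is between $\eta/2$ and $\eta$. By \eqref{G} and (i), these values accumulate at a zero of $\bar G$, a contradiction.

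We now apply Lemma~\ref{chain} to
$$\mathcal K(t,x)=\int_0^\infty\min(s,\sg(x))\,n(s,t)\,ds-\int_0^xy\,\sg'(y)\,dy .$$
Here $\partial_x\mathcal K=\sg'G$ and $d(t,x)=\int[\ind{s<\sg(x)}-p\min(s,\sg(x))]\,n\,ds$, so that
$$d(t,N(t))=1-N(t)\big(1+\sg(N(t))\big).$$
By \eqref{unif}, this vanishes on $[t_k,t_k']$ for large $k$. The total contribution of the jumps after $t_k$ tends to zero. Hence $\mathcal K(t_k',N(t_k'))-\mathcal K(t_k,N(t_k))\to0$. On the other hand, at the steady state $A_x$ with $x\in\Omega$, the value of $\mathcal K$ is, up to a constant,
$$\kappa(x)=\frac{1-x^2}{2x}+\ln x,\qquad\text{and}\qquad \kappa'(x)=-\frac{(1-x)^2}{2x^2}<0 .$$
By (i) and \eqref{unif}, the same difference tends to $\kappa(y_2)-\kappa(y_1)\ne0$. This contradiction completes the proof of Theorem~\ref{th1}. \qed

\subsection{Two consequences}

The first one is the conjecture of \cite{PPS2}.

\begin{cor}\label{conj}
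Assume \eqref{rate}. If a time-periodic solution is not a steady state, then neither $N$ nor $n$ agrees almost everywhere with a continuous function.
\end{cor}

\pf{Corollary \ref{conj}}By periodicity and \eqref{tail}, $n$ has a finite first moment. If $N$ has a continuous version, that version is a solution by \eqref{Glip}. Theorem~\ref{th1}(i), applied along multiples of the period, shows that it is a steady state. Finally $n(s,t)=N(t-s)$ for $s<\sg^-$, so a continuous version of $n$ would provide one of $N$. \qed

The second one gives relaxation for every recovery curve $P$.

\begin{cor}\label{gen}
Assume \eqref{rate}, $\sg'\ge-1$ and $\int s\,n^0<\infty$. Then there is a unique steady activity $\bar N$, and every solution satisfies $N(t)\to\bar N$ and $n(\cdot,t)\to A_{\bar N}$ in $L^1$.
\end{cor}

\pf{Corollary \ref{gen}}The function $x(\mu+\sg(x))$ is strictly increasing on $[0,1]$, so $\bar N$ is unique. Neurons do not fire again within a time $\sg^-$, so $N(u)\le1-\int_{(u-\sg^-)_+}^uN$ for $u>0$. Hence $\{u>0:N(u)=1\}$ has no point of density and is null. With \eqref{tail}, this gives $n(\cdot,t)<1$ a.e.\ for $t>\sg^+$. Then $G(t,\cdot)$ is strictly decreasing, and its unique zero $N(t)$ is continuous by \eqref{Glip}. Theorem~\ref{th1} gives the convergence of $n$. Therefore $G(t,\cdot)$ converges uniformly to the corresponding function for $A_{\bar N}$, which is also strictly decreasing, and $N(t)\to\bar N$. \qed

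\section{Asynchronous activity in the presence of jumps}\label{sec:jump}

From now on $P$ is the step rate. We fix a steady activity $\bar N$ and write $\bar\sg=\sg(\bar N)$, so that $\bar N(1+\bar\sg)=1$.

\subsection{Preliminary remarks}

Let $R(u,t)=\int_{-\infty}^u\rho(v,t)\,dv$. The boundary condition is $N(t)=R(b(t),t)$. The function $R$ is $1$-Lipschitz in $u$ and, because the firing rate lies between $0$ and $1$,
\begin{equation}\label{R}
R(u,t)\le R(u,t')\le e^{t-t'}R(u,t)\qquad\text{for }u\le t'\le t,\ t'\ge0 .
\end{equation}

We call a solution \emph{irreversible} if $b$ is nondecreasing. This means that an excitable neuron stays excitable until it fires. In that case $\rho(u,t)=N(u)$ for $u>b(t)$, and conservation of mass becomes
\begin{equation}\label{delay}
N(t)+\int_{b(t)}^tN(u)\,du=1 .
\end{equation}
For a general solution, the left hand side of \eqref{delay} is only known to be at least $1$.

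To construct solutions we use the following argument from \cite[section 5.1]{PPS2}.

\begin{lemma}\label{mass}
Let $N\ge0$ and $\theta\in[\sg^-,\sg^+]$ be bounded measurable functions. Define $b=t-\theta$ and $\rho$ by \eqref{char}, either for $t\ge0$ with the data $n^0$, or for $t\in\RR$ with $N$ and $\theta$ periodic and $u_+$ replaced by $u$. Suppose that
$$Z(t):=N(t)+\int_{b(t)}^t\rho(u,t)\,du=1\qquad\text{for all }t .$$
Then $R(t,t)=1$ and $N(t)=R(b(t),t)$ for all $t$.
\end{lemma}

\pf{Lemma \ref{mass}}The mass $Q(t)=R(t,t)$ satisfies $Q'=N-R(b(t),t)=1-Q$. It is periodic or equal to $1$ at $t=0$, so $Q\equiv1$. Then $R(b(t),t)=1-\int_{b(t)}^t\rho\,du=N(t)$. \qed

\subsection{A condition for desynchronization of all solutions}

\begin{thm}\label{th2}
Assume that, for some $c\in[0,1)$,
\begin{align}
\sg(x)-\bar\sg&\le c\,(1-x/\bar N)&&\text{for }0\le x\le\bar N,\label{low}\\
\bar\sg-\sg(x)&\le c\,\ln(x/\bar N)&&\text{for }\bar N\le x\le1.\label{up}
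\end{align}
Then every solution satisfies, for all integers $k\ge1$,
$$|N(t)-\bar N|\le\frac{\sg^+}{1-c}\Big(1-e^{-\sg^+/(1-c)}\Big)^{k-1}\qquad\text{for }t\ge k\sg^+,$$
and $n(\cdot,t)\to A_{\bar N}$ exponentially fast in $L^1$.
\end{thm}

The hypotheses hold in each of the following cases.
\begin{itemize}
\item $\max(x,\bar N)\,|\sg'(x)|\le c<1$ a.e.\ in $(0,1)$. This follows by integration.
\item $m<\ln(1/\bar N)/(1-\bar N)$, and in particular $m\le1$. Take $c=m(1-\bar N)/\ln(1/\bar N)$. Then \eqref{up} follows from the concavity of the logarithm, and \eqref{low} from $m\bar N\le c$.
\item $\sg$ is nondecreasing, which is the inhibitory case. Take $c=0$.
\end{itemize}

\pf{Theorem \ref{th2}}We study
$$w(t)=\int_0^t(N-\bar N),\qquad \overline w(t)=\max_{[t-\sg^+,t]}w,\qquad \underline w(t)=\min_{[t-\sg^+,t]}w .$$
The main point is that, for all $t\ge\sg^+$,
\begin{equation}\label{key}
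\underline w(t)-w(t)\le(1-c)\big(N(t)-\bar N\big)\le\overline w(t)-w(t).
\end{equation}

\step{The lower bound}We may assume $N(t)\le\bar N$. Since $\rho(u,t)\le N(u)$, we have $\int_{b(t)}^tN\ge1-N(t)$. With \eqref{low}, this gives
$$w(t)-w(b(t))\ge\bar N-N(t)-\bar N\big(\sg(N(t))-\bar\sg\big)\ge(1-c)\big(\bar N-N(t)\big).$$

\step{The upper bound}We may assume $N(t)\ge\bar N$. Since $b$ need not be monotone, we use
$$\beta=\sup_{0\le\tau\le t}b(\tau)\in[t-\sg^+,t-\sg^-],\qquad r=R(\beta,t)\ge N(t).$$
The neurons with $u>\beta$ have not yet been excitable, so $\int_\beta^tN=1-r$. Choose $\tau_k\le t$ such that $b(\tau_k)\to\beta$, $\tau_k\to t'$ and $N(\tau_k)\to x$. In the limit, $\beta=t'-\sg(x)$ and $x=R(\beta,t')$. By \eqref{R} we have $\bar N\le r\le x\le e^{t-t'}r$. Therefore, by \eqref{up},
$$t-\beta=t-t'+\sg(x)\ge\ln\frac xr+\bar\sg-c\ln\frac x{\bar N}\ge\bar\sg-c\ln\frac r{\bar N}\ge\bar\sg-c\,\frac{r-\bar N}{\bar N}.$$
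It follows that
$$w(t)-w(\beta)=1-r-\bar N(t-\beta)\le-(1-c)(r-\bar N)\le-(1-c)\big(N(t)-\bar N\big),$$
and \eqref{key} is proved.

\step{Decay of the oscillation}Fix $t_0\ge\sg^+$ and let $W(t)=\max_{[t_0-\sg^+,t]}w$ for $t\ge t_0$. This function is Lipschitz and nondecreasing, and $W'=0$ on $\{W>w\}$. Almost everywhere on $\{W=w\}$ we have $W'=w'\le0$ by \eqref{key}. So $W$ is constant and $\overline w$ is nonincreasing. In the same way, $\underline w$ is nondecreasing.

By \eqref{key}, the nonnegative functions $y=\overline w(t_0)-w$ and $y=w-\underline w(t_0)$ both satisfy $y'\ge-y/(1-c)$ for $t\ge t_0$. On $[t_0,t_0+\sg^+]$ each of them thus stays above $q\,y(t_0)$, where $q=e^{-\sg^+/(1-c)}$. Adding the two bounds gives
$$(\overline w-\underline w)(t_0+\sg^+)\le(1-q)\,(\overline w-\underline w)(t_0).$$
Since $(\overline w-\underline w)(\sg^+)\le\sg^+$, the estimate on $N$ follows from \eqref{key}.

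Finally, for $t/2<u<t$, formula \eqref{char} gives
$$|\rho(u,t)-A_{\bar N}(t-u)|\le(1+m)\sup_{\tau\ge t/2}|N(\tau)-\bar N|.$$
The mass of the region $u<t/2$ is exponentially small by \eqref{tail}. This gives the convergence in $L^1$. \qed

\subsection{The sharp condition for irreversible solutions}

For irreversible solutions, the factor $\max(x,\bar N)$ can be replaced by $\min(x,\bar N)$.

\begin{thm}\label{th3}
Let $\sg$ be nonincreasing.

\noindent(i) If $\min(x,\bar N)\,|\sg'(x)|\le c<1$ a.e.\ in $(0,1)$, then for every irreversible solution $N(t)\to\bar N$ and $n(\cdot,t)\to A_{\bar N}$ in $L^1$, exponentially fast.

\noindent(ii) If $x|\sg'(x)|\le1$ a.e.\ in $(0,1)$, then every initial datum has an irreversible solution. Moreover, any solution for which $N(t)$ is always the smallest zero of $G(t,\cdot)$ is irreversible.

\noindent In particular, both conclusions hold when $\sup x|\sg'(x)|<1$.
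\end{thm}

\pf{Theorem \ref{th3}(i)}For $T\ge0$ set $\nu=\nu(T)=\min(\bar N,\inf_{t\ge T}N)$ and
$$H(x)=x-\nu+\nu\big(\sg(x)-\sg(\nu)\big).$$
The hypothesis gives $(1-c)(x-\nu)\le H(x)\le x-\nu$ for $\nu\le x\le1$. Let $T+\sg^+\le t_1<t_2$. By \eqref{delay} and the monotonicity of $b$,
$$N(t_2)-N(t_1)=\int_{b(t_1)}^{b(t_2)}N-\int_{t_1}^{t_2}N\ge\nu\big(b(t_2)-b(t_1)\big)-\int_{t_1}^{t_2}N .$$
Rearranging,
$$H(N(t_1))\le H(N(t_2))+\int_{t_1}^{t_2}(N-\nu)\le H(N(t_2))+\frac1{1-c}\int_{t_1}^{t_2}H(N).$$
We apply Gronwall's lemma backward in time. With $K=e^{\sg^+/(1-c)}/(1-c)$, it gives
$$N(\tau)-\nu\le K\big(N(t)-\nu\big)\qquad\text{for }t\ge T+2\sg^+,\quad t-\sg^+\le\tau\le t .$$
Inserting this in \eqref{delay} and using $\sg(N(t))\le\sg(\nu)$, we obtain
$$(1+K\sg^+)\big(N(t)-\nu\big)\ge1-\nu\big(1+\sg(\nu)\big)=H(\bar N)+\bar\sg(\bar N-\nu)\ge(1-c)(\bar N-\nu).$$
Therefore
$$\bar N-\nu(T+2\sg^+)\le\Big(1-\frac{1-c}{1+K\sg^+}\Big)\big(\bar N-\nu(T)\big),$$
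and $\bar N-\nu(T)$ decays exponentially. When $N(t)\ge\bar N$ and $t\ge\sg^+$, equation \eqref{delay} also gives
$$(1-c)\big(N(t)-\bar N\big)\le N(t)-\bar N+\bar N\big(\sg(N(t))-\bar\sg\big)=\int_{b(t)}^t(\bar N-N)\le\sg^+\big(\bar N-\nu(t-\sg^+)\big).$$
So $N\to\bar N$ exponentially fast, and the convergence of $n$ follows as in Theorem~\ref{th2}. \qed

\pf{Theorem \ref{th3}(ii)}The hypothesis means that
\begin{equation}\label{log}
0\le\sg(e^{-h}x)-\sg(x)\le h\qquad\text{for }h\ge0,\ 0\le x\le1 .
\end{equation}
Fix $0<h<\sg^-$. We construct a nondecreasing function $b_h$, constant on each interval $[kh,(k+1)h)$, together with $\rho_h$ given by \eqref{char} and $N_h(t)=R_h(b_h(t),t)$. We require $b_h(kh)=kh-\sg(N_h(kh))$.

At $t=0$, take for $N_h(0)$ a zero of $G(0,\cdot)$. While $b_h$ is constant, $N_h'=-N_h$. At $t=(k+1)h$, the continuous function $u\mapsto t-\sg(R_h(u,t))-u$ is nonnegative at $u=b_h(kh)$ by \eqref{log}, and nonpositive at $u=t-\sg^-$. We take for $b_h(t)$ a zero between these two points.

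By \eqref{log}, $|b_h(t)-t+\sg(N_h(t))|\le h$ for all $t$, and $(N_h,b_h)$ satisfies \eqref{delay}. Along a sequence $h\to0$, the functions $b_h$ converge pointwise by Helly's theorem, and the primitives of $N_h$ converge locally uniformly. By \eqref{delay}, $N_h$ then converges pointwise. The limits satisfy \eqref{delay} and $b(t)=t-\sg(N(t))$, with $b$ nondecreasing. By Lemma~\ref{mass}, $N$ is an irreversible solution.

Now consider a solution that always takes the smallest zero. Suppose that $t_1<t_2$ and $u:=b(t_2)<b(t_1)$. Put $x=R(u,t_1)$. By \eqref{R}, $N(t_2)\le x\le e^{t_2-t_1}N(t_2)$, and then \eqref{log} gives $\sg(x)\ge t_1-u$. Hence
$$G(t_1,x)=R(t_1-\sg(x),t_1)-x\le0\le G(t_1,0).$$
So $N(t_1)\le x$ and $b(t_1)\le t_1-\sg(x)\le u$, a contradiction. \qed

\section{Periodic oscillations at the border of the conditions}\label{sec:per}

Our three examples follow one procedure. We choose periodic, right-continuous, piecewise Lipschitz functions $\theta>0$ and $N>0$, such that $b=t-\theta$ is nondecreasing on each piece. The function $Z$ of Lemma~\ref{mass} is constant on the pieces when
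\begin{equation}\label{ode}
N'(t)=-N(t)+b'(t)\,\rho(b(t),t),
\end{equation}
and it is continuous at a jump time when
\begin{equation}\label{jump}
N(t)-N(t^-)=\int_{b(t^-)}^{b(t)}\rho(u,t)\,du .
\end{equation}
Because $Z$ is periodic, it is constant as soon as \eqref{ode} holds and \eqref{jump} holds at all jumps of a period \emph{but one}. We never check the jump at $t=0$. After dividing $N$ by $Z$, Lemma~\ref{mass} gives a periodic solution of \eqref{model} for any $\sg$ with $\sg(N(t))=\theta(t)$. This normalization does not affect the supremum of $x|\sg'(x)|$.

\subsection{One discontinuity: the constants are optimal}

The case $\ell=\alpha$ of the next statement is \cite[Theorem 3]{PPS2}.

\begin{prop}\label{ex1}
For all $\ell,\alpha>0$ there is a nonincreasing $\sg$ with values in $[\ell,\ell+\alpha]$, with a unique steady activity $\bar N$ and a nonconstant irreversible periodic solution, such that
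$$x|\sg'(x)|\le1,\qquad \max(x,\bar N)\,|\sg'(x)|\le e^\alpha,\qquad m\le e^\alpha/\bar N\le e^\alpha(1+\ell+\alpha).$$
\end{prop}

Thus Theorem~\ref{th3}(i) fails for $c=1$, and Theorem~\ref{th2} fails for every $c>1$, for refractory periods of any size. Taking $\ell$ and $\alpha$ small shows that $m\le1$ cannot be replaced by $m\le1+\eta$, for any $\eta>0$ and any prescribed bound on $\sg^+$.

\pf{Proposition \ref{ex1}}On the period $[0,\alpha)$ take $\theta(t)=\ell+t$ and $N(t)=N^+e^{-t}$, where $N^+$ is fixed by $Z=1$. Then $b$ is constant on each period, \eqref{ode} holds, and there is only one jump. Put $N^-=e^{-\alpha}N^+$, and let $\sg(x)=\ell+\ln(N^+/x)$ on $[N^-,N^+]$, extended by constants. The function $x(1+\sg(x))$ is strictly increasing. By \eqref{delay} at $t=0$ and $t=\alpha^-$, it is at least $1$ at $N^+$ and at most $1$ at $N^-$. So $\bar N\in[N^-,N^+]$, and the bounds follow. \qed

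\subsection{Two discontinuities: the logarithm is the right order}

\begin{prop}\label{ex2}
For large $T$ there is a nonincreasing $\sg$, with a nonconstant $T$-periodic solution, such that the only steady activity is $\bar N=1/(1+T)$, $\sg$ is constant on a neighborhood of $[0,\bar N]$, and
$$m=(8+o(1))\ln(1/\bar N)\qquad\text{as }T\to\infty .$$
\end{prop}

Here \eqref{low} holds with $c=0$, so \eqref{up} cannot be dropped from Theorem~\ref{th2}. Also $m\bar N\to0$, so irreversibility cannot be dropped from Theorem~\ref{th3}(i).

\pf{Proposition \ref{ex2}}Set $t_1=\ln2$, $\epsilon=1/(T\ln T)$ and $\Delta=t_1+2\ln(1/\epsilon)$. Take
$$\theta=T-\Delta\ \text{ on }[0,t_1),\qquad \theta=T\ \text{ on }[t_1,T).$$
For $0<y<T$, the neurons with $u=y-T$ are not excitable before time $0$. During $[0,t_1)$, the fraction of them that does not fire is
$$q(y)=\exp\big(-\min\{t_1,(t_1+\Delta-y)_+\}\big)\in[\tfrac12,1].$$
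Conditions \eqref{ode} and \eqref{jump} therefore read
$$N'=-(1-q(t))N\ \text{ on }[t_1,T),\qquad N(t_1^-)=N(t_1)+\int_{t_1}^{t_1+\Delta}qN,$$
$$N'(t)=-N(t)+N(t+\Delta)\ \text{ on }[0,t_1).$$
We solve them in this order, with $N(t_1)=1$. First, $N=e^{-(t-t_1)/2}$ on $[t_1,\Delta]$ and $0<N\le\epsilon$ on $[\Delta,T)$. Next, $N(t_1^-)=2+O(\epsilon)$. Finally, $N=2e^{t_1-t}+O(\epsilon)$ on $[0,t_1)$. Evaluating $Z$ at $t=T^-$ gives
$$Z=N(T^-)+\int_0^TN=4+O(\epsilon T)=4+o(1).$$
After normalization, $N\le x_1=\frac14+o(1)$ where $\theta=T$, and $N\ge x_2=\frac12+o(1)$ where $\theta=T-\Delta$. Let $\sg=T$ on $[0,x_1]$, $\sg=T-\Delta$ on $[x_2,\infty)$, and let $\sg$ be affine in between. Then $m=\Delta/(x_2-x_1)=(8+o(1))\ln T$. For $x\ge x_1$ we have $x(1+\sg(x))>1$, so $1/(1+T)$ is the only steady activity. \qed

\subsection{Three discontinuities: $\sup x|\sg'(x)|<1$ does not suffice for all solutions}

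It is natural to guess from \cite{PPS2} and Theorem~\ref{th3} that $\sup x|\sg'(x)|<1$ forces every solution to relax. This is false.

\begin{prop}\label{ex3}
There is a nonincreasing Lipschitz function $\sg$ with $\sup x|\sg'(x)|<1$ that admits a nonconstant periodic solution.
\end{prop}

Such a $\sg$ has a unique steady activity and satisfies \eqref{up} with some $c<1$. So \eqref{low} cannot be dropped from Theorem~\ref{th2} either.

\pf{Proposition \ref{ex3}}The period is $5$. Let $\delta>0$ be small, $\ell=1+4\delta$, and
$$\theta=\ell\ \text{ on }I=[0,1)\cup[2,3),\qquad \theta(t)=5\delta+(1-\delta)t\ \text{ on }J=[1,2)\cup[3,5).$$
Thus $b(t)=t-\ell$ on $I$ and $b(t)=-\delta(5-t)$ on $J$. The function $b$ increases on $[0,3)$, continuously at $t=1$, and jumps down at $t=3$. The neurons with $u\ge b(0)$ are not excitable before time $0$. Those with $-2\delta\le u<0$ are excitable during $[2,3)$, and again once $b$ reaches them during $[3,5)$. Conditions \eqref{ode} and \eqref{jump} become
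\begin{align*}
&N'(t)=-N(t)+N(t-\ell)\ \text{ on }I,&&N'(t)=-N(t)+\delta g(t)\ \text{ on }J,\\
&N(2)=N(2^-)+\int_{-3\delta}^{1-4\delta}N,&&N(3)=e^{-1}\Big(N(2^-)+\int_{-3\delta}^{-2\delta}N\Big),
\end{align*}
with $N$ continuous at $t=1$. Here $g(t)=N(5+b(t))$ on $[1,2)$ and $g(t)=e^{-1}N(5+b(t))$ on $[3,5)$. The formula for $N(3)$ is \eqref{jump} combined with
$$N(3^-)=e^{-1}N(2^-)+\int_{-3\delta}^{2-4\delta}\rho(u,3)\,du,$$
which follows from the equations on $[2,3)$.

Fix $N(1)=1$. By periodicity, the equations on $J$ and the formula for $N(3)$ involve only the values of $N$ on $J$. In integral form they read $N=e^{1-t}+\delta\mathcal LN$, with $\mathcal L$ bounded on $L^\infty(J)$ uniformly in $\delta$. So they have a solution $N=e^{1-t}+O(\delta)$. It satisfies $0<g/N\le e^{-1}+O(\delta)\le\frac12$, and it is strictly decreasing on $J$.

We next solve backward on $[0,1)$ and find $N=e^{-t}\big(e-e^{-3}(1-t)\big)+O(\delta)$. This function is decreasing, hence larger than $1$. Then
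$$N(2)=e-1+e^{-1}-e^{-4}+O(\delta)>2,\qquad N=e^{2-t}\big(N(2)+t-2\big)+O(\delta)\ \text{ on }[2,3),$$
so $N\ge3/e+O(\delta)>1$ on $[2,3)$. Thus $N>1$ on $I$ and $N\le1$ on $J$.

We can therefore define $\sg$ as follows: $\sg=\ell$ on $[1,\infty)$; $\sg(N(t))=\theta(t)$ for $t\in J$; $\sg$ is affine in $\ln x$ on $[N(3),N(2^-)]$; and $\sg=5$ on $[0,N(5^-)]$. At $x=N(t)$ with $t\in J$,
$$x|\sg'(x)|=\frac{1-\delta}{1-\delta g/N}\le\frac{1-\delta}{1-\delta/2}<1 .$$
On $[N(3),N(2^-)]$, the function $\sg$ varies by $1-\delta$, while $\ln x$ varies by $1-e^{-3}\delta+O(\delta^2)\ge1-\delta/2$. So the same bound holds there. It remains to divide $N$ by $Z$ and to rescale the argument of $\sg$ accordingly. \qed

\section{Conclusion}\label{sec:concl}

When the activity acts by shifting the recovery curve, the time elapsed model dissipates a free energy, and only jumps of the activity can restore it. Sustained oscillations therefore require jumps, as conjectured in \cite{PPS2}. Some structure on the rate is necessary for this: for $p=\varphi(N)\ind{s>\sg}$ with $\varphi$ linear on an interval, continuous periodic solutions are constructed in \cite{TCPS}.

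For the step rate, the restriction on the refractory period in \eqref{old} is unnecessary. The best bound on $|\sg'|$ that is independent of $\bar N$ is $m\le1$. The best constant is also $1$ in the bounds on $\max(x,\bar N)|\sg'(x)|$ for all solutions, and on $\min(x,\bar N)|\sg'(x)|$ for irreversible ones.

Some questions remain open. For a given small $\bar N$, we have located the critical Lipschitz constant only between $\ln(1/\bar N)$ and $(8+o(1))\ln(1/\bar N)$. The upper bound uses a solution that is not irreversible, and the threshold may be different under a specific rule for selecting jumps. Theorem~\ref{th1} gives no rate of convergence. Finally, our results concern instantaneous transmission and do not cover synaptic integration.

\end{document}
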